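\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sd}{\mathbb{S}^2}
\newcommand{\hd}{\mathbb{H}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bz}{{\bar z}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Isometric minimal immersions]{The isometric non-associate minimal immersions in $\sd\times\R$ and $\hd\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

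In Euclidean space, the metric of a simply connected minimal surface determines the surface up to rigid motions and the rotation of its Hopf differential. In other words, isometric minimal immersions are {\em associate}. How much of this survives in $\M\times\R$, where $\M$ is the sphere $\sd$ or the hyperbolic plane $\hd$? In this paper we give a complete answer.

Let $X=(h,F):\Sigma\to\M\times\R$ be a conformal minimal immersion of a simply connected surface. The map $h$ and the height $F$ are harmonic, the form $\eta=2F_z\,dz$ is holomorphic, and the Hopf differential of $h$ is $-\eta^2/4$. Two immersions $X_1,X_2$ with the same induced metric are {\em associate} if $\eta_2=\exp(i\theta)\eta_1$ for a real constant $\theta$. The uniqueness theorem of Hauswirth, Sa Earp and Toubiana \cite{HST} says that the metric and the Hopf differential together determine $X$ up to an ambient isometry. These authors, and independently Daniel \cite{D1}, also constructed the associate family. It is asked in \cite{HST} when isometric minimal immersions must be associate, and the classification problem is proposed again in \cite{GMM}.

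We will prove that {\em any two isometric minimal immersions into $\sd\times\R$ are associate}. In $\hd\times\R$ the same holds, except for the metrics of constant curvature $-1$ and those locally of the form
\begin{equation}\label{eq:delta}
ds_\delta^2=dr^2+(\cosh^2r+\delta^2)\,dv^2,\qquad \delta>0,
\end{equation}
see Theorem \ref{T.main}. Each metric (\ref{eq:delta}) carries exactly two associate families. Thus, outside this explicit list, the Hopf differential in the uniqueness theorem of \cite{HST} is itself determined by the metric, up to a constant phase. No completeness or symmetry is assumed. We will deduce that a properly immersed minimal surface in $\sd\times\R$ is determined up to congruence by its metric alone, see Corollary \ref{C.rigid}.

Sa Earp and Toubiana \cite{ST} showed that isometric minimal screw motion immersions are associate. Sa Earp \cite{SE} proved the same for parabolic screw motions, and found non-associate pairs invariant under hyperbolic screw motions. A non-associate pair of curvature $-1$ is given in \cite{HST}. The closest earlier work is that of Daniel \cite{D2}. He classified the minimal surfaces of constant curvature, and proved that a metric of non-constant curvature carries at most six associate families, in either space. To our knowledge this was the best general bound. We replace it by the optimal ones: one in $\sd\times\R$ and two in $\hd\times\R$, see Corollary \ref{C.number}.

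Our starting point is the sinh-Gordon equation of \cite{HST}, together with Daniel's equations for the angle function. The main step is to show that $\eta_1/\eta_2$ is constant when the curvature is not. If it is not constant, we prove that the conformal factor is algebraic over functions of $z$ alone and of $\bz$ alone. It can then be continued in the complex domain to a curve along which it vanishes. An expansion along this curve, in the spirit of the Painlev\'e test \cite{WTC}, leaves a single complex solution, and this solution cannot come from real immersions.

For related work on constant mean curvature surfaces and on the Bonnet problem, see Daniel, Domingos and Vit\'orio \cite{DDV}, G\'alvez, Mart\'{\i}nez and Mira \cite{GMM}, and Santiago \cite{Sa}.

\section{Preliminaries}\label{S.prel}

Let $c=\pm1$ be the curvature of $\M$. All surfaces are connected and without boundary. Minimal immersions are real analytic in a conformal coordinate $z$. We write the induced metric as $\rho|dz|^2$, its curvature as $K=-2(\log\rho)_{z\bz}/\rho$, and we put $|\eta|^2=P|dz|^2$. The vertical component $\nu$ of the unit normal satisfies $P=(1-\nu^2)\rho$. So two isometric minimal immersions are associate if and only if $\nu_1^2=\nu_2^2$. We will use the following known results.

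\begin{prop}[\cite{HST}, see also \cite{D1,D2}]\label{P.known}
Let $\Sigma$ be simply connected. Where $\eta\neq0$, the function $\om$ defined by $\nu=\tanh\om$ satisfies
\begin{equation}\label{eq:gordon}
\rho=P\cosh^2\om,\qquad 4\om_{z\bz}=-cP\sinh\om\cosh\om .
\end{equation}
Conversely, a holomorphic form $\eta$ without zeros and a real solution of (\ref{eq:gordon}) come from a conformal minimal immersion. Two isometric minimal immersions with $\eta_2=\pm\eta_1$ differ by an isometry of $\M\times\R$.
\end{prop}

\begin{prop}[{\cite[Theorem 4.2]{D2}}]\label{P.const}
If a minimal surface in $\M\times\R$ has constant curvature $K$, then $K=0$ and $\nu=0$, or $K=c$ and $\nu^2=1$, or $K=c=-1$ and the surface is part of an associate surface of the parabolic generalized catenoid.
\end{prop}

Differentiating (\ref{eq:gordon}) we obtain Daniel's equations, in the form
\begin{equation}\label{eq:daniel}
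(c-K)\rho=(1-\nu^2)(4\om_z\om_\bz+c\rho),\qquad
4\nu_{z\bz}=\rho\nu(2K-c-c\nu^2).
\end{equation}
We will also use the function
\[
\tau=\frac{1+i\sinh\om}{\cosh\om}=i\,\frac{\exp\om-i}{\exp\om+i}.
\]
It has modulus one when $\om$ is real, and $\tau+\tau^{-1}=2/\cosh\om$. Since $d\log\tau=i\,d\om/\cosh\om$, we have
\begin{equation}\label{eq:tau}
4(\log\tau)_{z\bz}=i(K-c)\rho\sinh\om .
\end{equation}

Finally we fix some algebraic language. Let $\cK$ be a function field in one variable over an algebraically closed field $\cK_0\supset\C$, and let $D$ be a derivation of $\cK$ preserving $\cK_0$. At a place with uniformizer $\varpi$, the elements of $\cK$ are Laurent series in $\varpi$ over $\cK_0$. We write $O(1)$ for an element finite at the place, $o(1)$ for one vanishing there, and $u_1\sim u_2$ if $u_1/u_2=1+o(1)$. Termwise differentiation gives, for $u\ne0$,
\begin{equation}\label{eq:place}
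Du/u=(\ord u+o(1))\Lambda+O(1),\qquad \Lambda=D\varpi/\varpi .
\end{equation}
The term $O(1)$ is absent if $D\cK_0=0$. We call the place {\em tangent} to $D$ if $\Lambda$ is finite. This happens as soon as $Du/u$ is finite for one $u$ with $\ord u\neq0$. At a tangent place all logarithmic derivatives are finite, and $D$ commutes with evaluation at the place.

\section{Pairs of isometric minimal immersions}\label{S.pairs}

In this section we consider two isometric minimal immersions such that {\em neither $K$ nor $\eta_1/\eta_2$ is constant}, and we work towards a contradiction. Note that $\eta_j\not\equiv0$ and $\nu_j\not\equiv0$, because $K$ is not constant. On a small disc we take $z=\log(\eta_1/\eta_2)$ as coordinate and write $\eta_2=p(z)dz$. By analyticity we may regard $z$ and $\bz$ as independent complex variables. We set
\[
x=z+\bz,\qquad y=z-\bz,\qquad m=\exp x,
\]
so that $\partial_z=\partial_x+\partial_y$ and $\partial_\bz=\partial_x-\partial_y$.

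\begin{defn}
A {\em complex pair} consists of holomorphic functions $\om_1$, $\om_2$, $P_2=p(z)\bar p(\bz)$ and $P_1=mP_2$ on a bidisc, such that $P_2$ has no zeros, both $(\om_j,P_j)$ satisfy (\ref{eq:gordon}) with the same $\rho\not\equiv0$, and $\nu_j=\tanh\om_j\not\equiv0$. The pair given by our two immersions is called the {\em real pair}.
\end{defn}

From now on a bar denotes the exchange of the roles of $z$ and $\bz$. Every identity below has a barred counterpart, which we use freely. For a complex pair we define, where $m\neq1$,
\[
\ze=\frac{1+m}{2(1-m)},\qquad \mu=\ze^2-\frac14,\qquad
w=\frac c2(P_2-P_1),\qquad k=\frac{w_z}{w}.
\]
With $H(z)=p'/p+1/2$ we have
\begin{equation}\label{eq:k}
\ze_z=\ze_\bz=\mu,\qquad k=H-\ze,\qquad k_\bz=\bar k_z=-\mu .
\end{equation}
Next we put
\[
f=\frac1{2(\nu_1^2-\nu_2^2)}=\frac{c\rho}{4w}=\frac{\cosh^2\om_2}{2(1-m)},\qquad
e=(1-\nu_1^2)(1-\nu_2^2)f .
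\]
We choose a local holomorphic square root of $f$ and set
\begin{gather*}
t=\nu_1\nu_2\sqrt f,\qquad A=2\sqrt f\,(\nu_1\nu_{2,z}-\nu_2\nu_{1,z}),\qquad B=\bar A,\\
a=A+t,\qquad b=B+t,\qquad g=2f-a(a+t).
\end{gather*}
In these variables the equations become polynomial.

\begin{lem}\label{L.system}
A complex pair satisfies
\begin{gather}
4ef=\mu,\qquad e+f-t^2=\ze,\qquad w=e-AB=\ze-f+t(a+b)-ab,\label{eq:alg}\\
f_z=2f(e+tA),\qquad e_z=2e(f-ta),\qquad t_z=fA-ea,\label{eq:eft}\\
A_\bz=eb,\qquad a_\bz=fB.\label{eq:A}
\end{gather}
Moreover $AB\not\equiv0$, and $\ell=(k-g)/B$ is not identically zero and satisfies
\begin{equation}\label{eq:ell}
A_z=kA-e\ell,\qquad \ell_\bz=3fA-\bar k\ell,\qquad \ell\bar\ell=ab+8f .
\end{equation}
\end{lem}

\begin{proof}
The first two identities in (\ref{eq:alg}) follow from $m=(1-\nu_1^2)/(1-\nu_2^2)$. Differentiating this relation gives $\nu_2\om_{2,z}-\nu_1\om_{1,z}=1/2$. Together with the definition of $A$, this yields
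\begin{equation}\label{eq:omz}
\om_{1,z}=\sqrt f\,\nu_2A-f\nu_1(1-\nu_2^2),\qquad
\om_{2,z}=\sqrt f\,\nu_1A-f\nu_2(1-\nu_1^2).
\end{equation}
By the first equation in (\ref{eq:daniel}) and by (\ref{eq:omz}),
\[
2w=4(1-\nu_1^2)\om_{1,z}\om_{1,\bz}-4(1-\nu_2^2)\om_{2,z}\om_{2,\bz}=2(e-AB).
\]
This completes (\ref{eq:alg}). The formula for $f_z$ follows from (\ref{eq:omz}), and those for $e_z$ and $t_z$ then follow from (\ref{eq:alg}). The second equation in (\ref{eq:daniel}) and (\ref{eq:omz}) give
\[
2\sqrt f\,(\nu_1\nu_{2,z}-\nu_2\nu_{1,z})_\bz=wt+e(B-A).
\]
Hence $A_\bz=A(e+tB)+wt+e(B-A)=eb$. Adding $t_\bz$ we get $a_\bz=fB$.

If $A\equiv0$, then $b=0$ and $w=e$. So $\bar k=2f$ and $\bar k_z=\mu$, contrary to (\ref{eq:k}). Likewise $B\not\equiv0$. Differentiating $AB=e-w$ gives $A_zB=eg-kw$, which is the first formula in (\ref{eq:ell}).

Put $R=\ell\bar\ell-ab-8f$. We have $(k-g)_\bz=3fAB-e(ab+8f)$, so differentiating $B\ell=k-g$ gives
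\[
\ell_\bz=3fA-\bar k\ell+eR/B .
\]
On the other hand, the compatibility condition $(kA-e\ell)_\bz=(eb)_z$ reads
\[
\ell_\bz=-5fA+b(k-2f+2ta)-2(f-tb)\ell=3fA-\bar k\ell+AR,
\]
where we used $k-2f+2ta=B\ell-aA$ and its barred counterpart. Thus $wR=0$, and so $R=0$. Finally $\ell\not\equiv0$, since $fA\not\equiv0$.
\end{proof}

For the real pair, consider the following fields of meromorphic germs:
\[
\cF_+=\C(\exp z,p,H,H',\dots),\qquad \cF_-=\C(\exp\bz,\bar p,\bar H,\bar H',\dots).
\]
They are stable under differentiation. They are linearly disjoint over $\C$, since they depend on different variables. Let $\cF$ be their compositum, and $\cF^{\rm a}$ its algebraic closure.

\begin{lem}\label{L.algebraic}
The fields $\cF_\pm$ are finitely generated over $\C$, and $\exp\om_1$, $\exp\om_2$ are algebraic over $\cF$.
\end{lem}

\begin{proof}
The field $\C(e,f,t,A,B,\ell,\bar\ell)$ contains $H$ and $\bar H$. By Lemma \ref{L.system} it is stable under $\partial_z$ and $\partial_\bz$; one obtains $\ell_z$ by differentiating $\ell\bar\ell=ab+8f$. A subfield of a finitely generated extension is finitely generated, and this proves the first assertion.

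For the second it suffices to prove that $e\in\cF^{\rm a}$. Suppose not. With $\kappa=H-3\ze$, the relation $(k-g)(\bar k-\bar g)=AB(ab+8f)$ becomes
\begin{multline}\label{eq:quartic}
(\kappa+2e+3tA+A^2)(\bar\kappa+2e+3tB+B^2)\\
=AB\bigl(AB+t(A+B)+9t^2+8\ze-8e\bigr).
\end{multline}
After the substitution $B=(e-w)/A$, the coefficient of $A^2$ is $\bar\kappa+2e\neq0$. Also,
\begin{equation}\label{eq:elliptic}
(et)^2=e\bigl(e-\tfrac\ze2-\tfrac14\bigr)\bigl(e-\tfrac\ze2+\tfrac14\bigr).
\end{equation}
So $\cK=\cF^{\rm a}(e,t,A)$ is a function field in one variable over $\cF^{\rm a}$, and it is stable under both derivations. We claim that $\Psi=A-B=a-b$ has no pole. Assume that it has a pole at some place.

{\em Case 1: $e$ has a pole.} Then $t$ has a pole, while $f$ and $ft$ vanish. By symmetry we may assume $\ord a\le\ord b$, so that $a$ has a pole. Since $a_\bz/a=f(b-t)/a$ is finite, the place is tangent to $\partial_\bz$. Therefore $e_\bz/e=2(f-tb)$ is finite, so $tb$ is finite and $b$ vanishes. Then $w=\ze-f+tb+a(t-b)$ has a pole. This is absurd, since $w\in\cF$.

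In the remaining cases $e$, $et$ and $AB=e-w$ are finite. By symmetry we may assume that $A$ has a pole and $B$ vanishes. Since $A_\bz/A=eb/A$ is finite, the place is again tangent to $\partial_\bz$. We will use that $\ze$ is transcendental over $\cF_-$ and that $\bar\kappa_\bz=\bar H'-3\ze^2+3/4$.

{\em Case 2: $e$ is finite and nonzero.} Then $t$ is finite. Dividing (\ref{eq:quartic}) by $A^2$, we see that $2e$ takes the value $-\bar\kappa$. Evaluating $e_\bz=2e(\ze-e-tB)$ gives $\bar\kappa_\bz=\bar\kappa(2\ze+\bar\kappa)$. The coefficients of $\ze^2$ on the two sides are $-3$ and $3$, a contradiction.

{\em Case 3: $e$ vanishes.} Then $t$ has a pole, $f\sim t^2$, $eb$ vanishes, and $AB$ takes the value $-w$. Since $e_\bz/e$ is finite, so are $tB$ and $t/A=tB/(AB)$. Let $\theta$ be the value of $t/A$. Dividing (\ref{eq:quartic}) by $A^2$ gives $\bar\kappa(1+3\theta)=2w\theta$. Hence $\theta\neq0$, and $A/t$ takes the value $2w/\bar\kappa-3$. But
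\[
(A/t)_\bz=eb/t-A(fB-eb)/t^2
\]
takes the value $w$. So $(2w/\bar\kappa)_\bz=w$, that is, $2\bar k\bar\kappa-2\bar\kappa_\bz=\bar\kappa^2$. The coefficients of $\ze^2$ are $12$ and $9$, a contradiction.

This proves the claim, and so $\Psi\in\cF^{\rm a}$. Then $A=B+\Psi$ and $e=w+AB$ lie in $\cF^{\rm a}(B)$, and $B$ is transcendental over $\cF^{\rm a}$. Since $A_z=\Psi_z+ea$, the equation $A_zB=eg-kw$ gives
\[
e(3A+B)\,t=e(2\ze-2e-A^2-AB)-kw-\Psi_zB .
\]
As $3A+B=4B+3\Psi\neq0$, we get $t\in\cF^{\rm a}(B)$. Thus a rational function field contains the function field of the elliptic curve (\ref{eq:elliptic}). This contradicts L\"uroth's theorem.
\end{proof}

We say that a complex pair {\em degenerates} along a smooth complex curve $\gamma$ if $\rho=0$ on $\gamma$ and $\gamma$ is transverse to both $\partial_z$ and $\partial_\bz$. The next three lemmas classify such pairs. For functions of $x$, a prime denotes $d/dx$.

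\begin{lem}\label{L.zero}
Suppose that a complex pair degenerates along $\gamma$. After a translation in $y$, we have $\gamma\subset\{y=0\}$. Near a point of $\gamma$ with $m\neq1$, the function $w$ is even in $y$, and $f=\frac14\mu\al(x)y^2+O(y^4)$ with $\al\neq0$. With $s=\al'/\al$, the restrictions to $y=0$ satisfy
\begin{gather}
w=s+\al+\ze,\qquad w'=kw,\qquad 2k'=k^2+ks+2k\al-2\al s-4\mu,\label{eq:ode}\\
3k'+6s'+2\al s-s^2-\ze(3k+2s-2\al)+8\ze^2-3\mu=0.\label{eq:constraint}
\end{gather}
\end{lem}

\begin{proof}
Write $\rho=C^2$, where $C=\sqrt{P_j}\cosh\om_j$ for suitable square roots. If $d\om_1$ vanished along $\gamma$, then $\om_1$ would be constant by uniqueness in the Cauchy problem for (\ref{eq:gordon}), and $\rho$ would vanish identically. So $C$ has a simple zero at a general point of $\gamma$, and we shrink the domain to a neighbourhood of such a point. By (\ref{eq:daniel}), $P_j(4\om_{j,z}\om_{j,\bz}+c\rho)$ is independent of $j$. Since $\sinh^2\om_j=-1+C^2/P_j$, the product
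\[
\bigl(C_z-\tfrac12C(\log P_j)_z\bigr)\bigl(C_\bz-\tfrac12C(\log P_j)_\bz\bigr)
\]
is independent of $j$ modulo $C^2$. As $\log(P_1/P_2)=x$, we get $C_z+C_\bz=0$ on $\gamma$. So $y$ is constant on $\gamma$, and we may assume that $y=0$ and $m\ne1$ there.

{\em Symmetry.} Now $f$ has a double zero, $e$ has a double pole, and $\sigma=1/t$ has a simple zero. By the formulas for $e_z$ and $e_\bz$, the functions $a,b$ are holomorphic, and $a=-b=\sigma_y=:a_0(x)$ on $y=0$. Put $\al=a_0^2$. By (\ref{eq:alg}) and the implicit function theorem,
\begin{equation}\label{eq:fsigma}
f=\tfrac14\mu\sigma^2\bigl(1-\ze\sigma^2+O(\sigma^4)\bigr)
\end{equation}
is a holomorphic function of $(x,\sigma^2)$. Equations (\ref{eq:eft}) and (\ref{eq:A}) give the regular Cauchy--Kovalevskaya system
\begin{gather*}
\sigma_y=\tfrac12(a-b)\bigl(1+(\ze-2f)\sigma^2\bigr),\\
a_y=a_x-fb+f/\sigma,\qquad b_y=-b_x+fa-f/\sigma .
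\end{gather*}
This system and its Cauchy data are invariant under $(y,\sigma,a,b)\mapsto(-y,-\sigma,-b,-a)$. By uniqueness, $\sigma$ is odd in $y$ and $b(x,y)=-a(x,-y)$. Consequently $f$ and $w$ are even, $\bar k(x,y)=k(x,-y)$ and $\bar\ell(x,y)=-\ell(x,-y)$. By its definition, $\ell$ is holomorphic and equals $-a_0$ on $y=0$. On $y=0$ we also have
\[
t(a+b)=s,\qquad k_y=k'+\mu,\qquad t(kb+\bar ka)=ks-2(k'+\mu).
\]

{\em Proof of (\ref{eq:ode}).} The first equation is the restriction of the last one in (\ref{eq:alg}). The second holds because $w$ is even. For the third, write $(k-g)(\bar k-\bar g)=AB(ab+8f)$ as
\begin{multline*}
(k-2f)(\bar k-2f)+(k-2f)(b^2+bt)+(\bar k-2f)(a^2+at)\\
+2tab(a+b)=2\mu-8fw .
\end{multline*}
At $y=0$ this gives $k^2+2k\al+ks-2(k'+\mu)-2\al s=2\mu$.

{\em Proof of (\ref{eq:constraint}).} Put
\[
N=f\Bigl(\frac{3A}{\ell}-\frac Ba\Bigr)
=\frac f\sigma\Bigl(3\,\frac{1-a\sigma}{-\ell}+\frac{1-b\sigma}{a}\Bigr).
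\]
Applying $\partial_z\partial_\bz\log$ to $\ell\bar\ell/(ab)$, and using (\ref{eq:k}), (\ref{eq:A}) and (\ref{eq:ell}), we find
\begin{equation}\label{eq:log}
(\partial_x^2-\partial_y^2)\log\Bigl(1+\frac{8f}{ab}\Bigr)=2\mu+N_z+\bar N_\bz .
\end{equation}
Since $\bar N(x,y)=N(x,-y)$, the sum $N_z+\bar N_\bz$ is twice the even part of $N_x+N_y$. We compare the coefficients of $y^2$. In the expansions below $k$ stands for $k(x,0)$, and
\[
q=\tfrac12s'+\tfrac14\mu,\qquad \vartheta=\tfrac16q+\tfrac1{24}s^2+\tfrac13\ze\al .
\]
Both $-fB/a$ and $fA/\ell$ equal $\mu y/4+O(y^2)$. So the equations for $a_\bz$, $\ell_\bz$ and $\sigma_y$ give
\begin{align*}
\log(a/a_0)&=\tfrac12sy+\tfrac12qy^2+O(y^3),\\
\log(-\ell/a_0)&=(k+\tfrac12s)y+(\tfrac12q-\mu)y^2+O(y^3),\\
\sigma&=a_0y\bigl(1+\vartheta y^2+O(y^4)\bigr).
\end{align*}
Together with (\ref{eq:fsigma}), these yield
\begin{align*}
8f/(ab)&=-2\mu y^2\bigl(1+(2\vartheta-\ze\al-q)y^2+O(y^4)\bigr),\\
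N&=\tfrac14\mu y\bigl(4-n_1y+n_2y^2+O(y^3)\bigr),
\end{align*}
where $n_1=3k+2s+2\al$ and
\[
n_2=\tfrac32(k^2+ks+2k\al)+\tfrac12s^2-\al s-2q+3\mu+4\vartheta-4\ze\al .
\]
We have $\mu'=2\ze\mu$ and $\mu''=2\mu^2+4\ze^2\mu$. So the coefficient of $y^2$ in (\ref{eq:log}), divided by $\mu$, gives
\[
20\mu-8\ze^2+24(2\vartheta-\ze\al-q)=-\ze n_1-\tfrac12n_1'+\tfrac32n_2 .
\]
Substituting $q$, $\vartheta$ and $k^2+ks+2k\al=2k'+2\al s+4\mu$, we obtain (\ref{eq:constraint}).
\end{proof}

\begin{lem}\label{L.ode}
Every holomorphic solution of (\ref{eq:ode}) and (\ref{eq:constraint}) with $s=\al'/\al$ and $\al w\neq0$ is one of the following three:
\[
(w,\al)=\Bigl(\frac32,\,1-2\ze\Bigr),\qquad\Bigl(-\frac32,\,-1-2\ze\Bigr),\qquad\Bigl(-\frac3{4\ze},\,-\frac1\ze\Bigr).
\]
\end{lem}

\begin{proof}
By (\ref{eq:ode}) we have $s'=kw-\al s-\mu$. So twice the left side of (\ref{eq:constraint}) is
\[
Q=3k^2+15ks-2s^2+\al(18k-14s+4\ze)+\ze(6k-4s)+16\ze^2-30\mu .
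\]
Put $u=k-s$ and
\begin{align*}
L&=4k+2u+\al+4\ze=6k+6\ze+3\al-2w,\\
M&=5ku+2u^2+(2k+4u)\ze+2\mu .
\end{align*}
Then (\ref{eq:ode}) gives
\begin{equation}\label{eq:u}
u'=\tfrac12ku-k\ze-\mu,\qquad L'=L(k+3u)-3M,
\end{equation}
and the equation $Q=0$ reads
\begin{equation}\label{eq:LM}
15M=L(4k+14u+4\ze).
\end{equation}
Hence $5L'=L(2k-s-4\ze)$. This means that, for some constant $C_0$,
\begin{equation}\label{eq:integral}
L^5\mu^2\al=C_0w^2 .
\end{equation}

Suppose first that $C_0=0$. Then $L=M=0$, so $\al=-4k-2u-4\ze$ and $w=-3(k+u+\ze)$. The differential equations become
\[
k'=k(k+\tfrac12u+2\ze),\qquad u'=u(3k+u+2\ze).
\]
Differentiating $M$, and eliminating $\mu$ by means of $M=0$, we find $0=M'=-\frac{15}4ku\al$. If $k=0$, then $M=0$ gives $(u+\ze)^2=1/4$, and we get the first two solutions. If $u=0$, it gives $k=-\mu/\ze$, and we get the third.

We now assume $C_0\neq0$ and derive a contradiction. Regard $Q=0$ and (\ref{eq:integral}) as polynomial equations in $k,s,\al$ over $\C(\ze)$. They have no common factor, because the quadratic part of $Q$ is divisible neither by $\al$ nor by $6k-2s+\al$. So the differential field $\cK=\C(\ze,k,s,\al)$ has transcendence degree $1$ or $0$ over $\C(\ze)$. In the first case we adjoin to $\cK$ the algebraic closure $\cK_0$ of $\C(\ze)$. In the second case we put $\cK_0=\C$. In both cases we have a function field in one variable over $\cK_0$, and (\ref{eq:place}) applies.

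{\em Step 1: $w$ has no pole at a place where $\ze$ is finite and $\mu\neq0$.} Suppose it has one. If the place is tangent, then $k$ and $s$ are finite, so $L\sim\al\sim w$, contrary to (\ref{eq:integral}). Hence $\Lambda$ has a pole, and
\[
k\sim(\ord w)\Lambda,\qquad u=(\ord w-\ord\al+o(1))\Lambda .
\]
If $u$ has a pole, then $u'/u\sim k/2$ by (\ref{eq:u}). Therefore
\begin{equation}\label{eq:half}
\ord u<0\quad\Longrightarrow\quad \ord u=\tfrac12\ord w .
\end{equation}
If $\ord\al\neq\ord w$, we get $\ord k=\ord u=\frac12\ord w$. Then $w-\al=k-u+\ze$ shows that $\al\sim w$, which is absurd. So $\ord\al=\ord w$. Thus $u/k=o(1)$, and $\ord L=\frac15\ord w$ by (\ref{eq:integral}). Dividing (\ref{eq:LM}) by $k$ gives $75u\sim4L$, which contradicts (\ref{eq:half}).

If the transcendence degree is $1$, Step 1 covers all places, and so $w\in\cK_0$. Then $k\in\cK_0$, and (\ref{eq:integral}) gives $\al\in\cK_0$, a contradiction. So we are in the case $\cK_0=\C$.

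{\em Step 2: $w$ has no pole where $\mu=0$.} There $\mu'/\mu=2\ze$ takes the value $\pm1$, so $\Lambda$ is finite and nonzero. At a pole of $w$, the function $k$ would be finite and nonzero, and $\al\sim w$ because $s$ is finite. Then $u$ and $u'$ would vanish, contrary to (\ref{eq:u}).

{\em Step 3: $w$ has no pole where $\ze=\infty$.} Suppose that $n=\ord w/\ord\ze>0$, and put $j=\ord\al/\ord\ze$. Since $\ze'/\ze\sim\ze$, the functions $k/\ze$, $s/\ze$ and $u'/\ze^2$ take the values $n$, $j$ and $n-j$. So (\ref{eq:u}) gives
\[
(j-n)(2-n)=2(n+1).
\]
In particular $j\neq n$. As $(w-\al)/\ze=1+s/\ze$ is finite, this forces $n\le1$ and $j\le1$. But then $j-n=2(n+1)/(2-n)>1$, which is impossible.

Thus $w$ is constant and $k=0$. By (\ref{eq:ode}) we get $\al'=-2\mu$, so $\al+2\ze$ and $L$ are constant. The left side of (\ref{eq:integral}) is then a polynomial of degree five in $\ze$, while the right side is constant. This is the desired contradiction.
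\end{proof}

\begin{lem}\label{L.model}
If a complex pair degenerates along a curve, then one of the four functions $\beta=\tau_1^{\pm2}\tau_2^{\pm2}$ is non-constant and satisfies
\begin{equation}\label{eq:beta}
3(K-c)(1-\beta)-4c(1-\nu_1^2)(1-\nu_2^2)\beta=0 .
\end{equation}
\end{lem}

\begin{proof}
We first observe that $w|_{y=0}$ determines $P_1$, $P_2$ and $\rho$. It determines $w$, hence $P_1$ and $P_2$, because $(\log w)_{z\bz}=-\mu$ and $w$ is even in $y$. It determines $\al$ by Lemma \ref{L.ode}. So it determines the Cauchy data of $\om_1$ on $y=0$, up to the symmetries $\om\mapsto\pm\om+in\pi$, $n\in\mathbb Z$, of (\ref{eq:gordon}). These symmetries do not change $\rho$.

In turn, $P_j$ and $\rho$ determine $K$, $\nu_j^2$ and the set $\{\tau_j^2,\tau_j^{-2}\}$. It therefore suffices to exhibit one solution which realizes all three values of $w|_{y=0}$, and to check (\ref{eq:beta}) for it.

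On the complex quadric $x_1^2+x_2^2+x_3^2=1$, with $ds_0^2=\sum dx_i^2$, put $\Pi=x_1^2+x_2^2-x_1^2x_2^2$ and
\[
\tau_1=\frac{x_2\sqrt{1-x_1^2}}{x_1},\qquad
\tau_2=\frac{x_1\sqrt{1-x_2^2}}{x_2},\qquad
cP_j\,dz\,d\bz=\frac{3\,ds_0^2}{1-x_j^2}.
\]
Then $\cosh\om_j=2\tau_j/(1+\tau_j^2)$, and both indices give the same metric,
\[
c\rho\,dz\,d\bz=12x_1^2x_2^2\,\Pi^{-2}ds_0^2 .
\]
By symmetry it is enough to verify the sinh-Gordon equation for $j=1$. Use coordinates $(u,v)$ with $x_1=\tanh u$ and $x_2=\sin v/\cosh u$. Then $ds_0^2/(1-x_1^2)=du^2+dv^2$ and $\tau_1=2\sin v/\sinh2u$, which has the classical separated form of sine-Gordon solutions. For $\lambda=\log\tau_1$ the equation reads $\Delta\lambda=(|\nabla\lambda|^2-3)\tanh\lambda$, where $|\nabla\lambda|^2=\lambda_u^2+\lambda_v^2$. It holds because
\[
\Delta\lambda=\frac{\tau_1^2-1}{\sin^2v},\qquad |\nabla\lambda|^2-3=\frac{\tau_1^2+1}{\sin^2v}.
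\]

Let $\xi=u+iv$ and $\bar\xi=u-iv$. Then $m=P_1/P_2=\cosh\xi\cosh\bar\xi$, so we take $z=\log\cosh\xi$ and $\bz=\log\cosh\bar\xi$. This gives
\[
w=\frac32\,\frac{1-m}{\sinh\xi\,\sinh\bar\xi}.
\]
The pair degenerates along general arcs of the curves $\bar\xi=-\xi$, $\bar\xi=\xi$ and $\bar\xi=i\pi-\xi$. On each of them $m$ takes all values, and $w$ equals $3/2$, $-3/2$ and $-3/(4\ze)$ respectively.

Finally, (\ref{eq:tau}) gives $(K-c)\rho\,dz\,d\bz=(\tau_1^2+1)(du^2+dv^2)/\sin^2v$. Hence
\[
K-c=\frac{c\,\Pi^3}{12x_1^4x_2^4},\qquad
(1-\nu_1^2)(1-\nu_2^2)=\frac{\Pi^4}{16x_1^4x_2^4(1-\Pi)} .
\]
So (\ref{eq:beta}) holds for $\beta=\tau_1^2\tau_2^2=1-\Pi$.
\end{proof}

\begin{prop}\label{P.ratio}
If two isometric minimal immersions into $\M\times\R$ have non-constant curvature, then $\eta_1/\eta_2$ is constant.
\end{prop}

\begin{proof}
Suppose not, and consider the real pair. By Lemma \ref{L.algebraic}, $\cF_\pm$ are the function fields of smooth irreducible affine varieties $V_\pm$, and $\cF$ is that of $V_+\times V_-$. After shrinking $V_\pm$, the derivations $\partial_z,\partial_\bz$ are regular vector fields without zeros on the two factors, and $\exp z,p,\exp\bz,\bar p$ are units. Call a prime divisor of $V_+\times V_-$ {\em oblique} if it dominates both factors. Any other prime divisor is pulled back from one factor. So finitely many non-oblique divisors can be removed by shrinking $V_\pm$.

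{\em Step 1: both vector fields are generically transverse to an oblique divisor.} Such a divisor defines a nonzero proper ideal of $\cF_+\otimes_\C\cF_-$. If $\partial_z$ were tangent to the divisor, this ideal would be stable under $\partial_z$. Take a nonzero element $\sum_{i=1}^n\varphi_i\otimes\psi_i$ of the ideal with $n$ minimal, normalized by $\varphi_1=1$. The $\psi_i$ are linearly independent. The derivative of this element is shorter, hence zero, so all the $\varphi_i$ are constant. The element is then invertible, which is absurd. The same argument applies to $\partial_\bz$. It also applies to finite extensions of $\cF_\pm$, whose field of constants is still $\C$.

{\em Step 2: the finite extension $\cF(\exp\om_1,\exp\om_2)$ is unramified along oblique divisors.} Let $\varpi$ be a local equation of such a divisor at a general point. By Step 1, $\varpi_z\varpi_\bz\neq0$. The Puiseux expansion of a branch of $\exp\om_j$ gives a solution
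\[
\om_j=n_0\log\varpi+\sum_{n\ge0}\varphi_n\varpi^n
\]
of (\ref{eq:gordon}). Here $n_0$ and the exponents $n$ are rational with bounded denominator, and the $\varphi_n$ are functions on the divisor. If $n_0\neq0$, the leading terms of (\ref{eq:gordon}) force $n_0=\pm1$. Suppose that there is a non-integral exponent with $\varphi_n\not\equiv0$, and let $n$ be the smallest. The coefficient of $\varpi^{n-2}$ in (\ref{eq:gordon}) gives $n(n-1)=0$ if $n_0=0$, and $n(n-1)=2$ if $n_0=\pm1$. Both are impossible.

{\em Step 3: we may assume that $\exp\om_1$ and $\exp\om_2$ are rational on $V_+\times V_-$.} After shrinking $V_\pm$, the normalization of $V_+\times V_-$ in the above extension is unramified in codimension one. A finite normal cover of a smooth variety with this property is \'etale, by purity of the branch locus \cite[Exp.~X, Th.~3.1]{SGA}. A subgroup of finite index of $\pi_1(V_+)\times\pi_1(V_-)$ contains a product of subgroups of finite index. Finite topological covers of complex varieties are algebraic \cite[Exp.~XII, Th.~5.1]{SGA}. So our cover is dominated by a product of finite \'etale covers of $V_+$ and $V_-$. We replace $V_\pm$ by these covers and lift the vector fields.

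{\em Step 4: $\rho$ vanishes along an oblique divisor.} The zeros and poles of $\tau_1$ are zeros of $\cosh\om_1$. If none of them is oblique, then $\tau_1$ is a unit after shrinking $V_\pm$. By Rosenlicht's theorem \cite{Ro}, a unit on a product of irreducible varieties is a product of units of the factors. Then $(\log\tau_1)_{z\bz}=0$, and (\ref{eq:tau}) gives $K=c$, contrary to the hypothesis.

{\em Step 5: conclusion.} Let $\cD$ be a divisor given by Step 4. Consider the rational functions $\rho$, $\exp\om_j$, $\beta^2-1$ and the left side of (\ref{eq:beta}), for the four choices of $\beta$. Discard those which are zero. Choose a general point of $\cD$, lying on no other component of the divisors of the remaining functions. The product of the integral curves of $\partial_z$ and $\partial_\bz$ through this point is a bidisc transverse to $\cD$. We parametrize it so that $\exp z$ and $\exp\bz$ have their usual meaning. It carries a complex pair which degenerates along a curve, and none of the remaining functions vanishes identically on it.

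By Lemma \ref{L.model}, there is therefore a choice of $\beta$ for which (\ref{eq:beta}) holds and $\beta^2\neq1$ in the field $\cF(\exp\om_1,\exp\om_2)$, that is, for the real pair. But at real points, (\ref{eq:beta}) is a nontrivial linear equation for $\beta$ with real coefficients, while $|\beta|=1$. So $\beta^2\equiv1$, a contradiction.
\end{proof}

\section{The uniqueness theorem}

For $\delta>0$ let $Y_1,Y_2:(\R^2,ds_\delta^2)\to\hd\times\R$ be minimal isometric immersions with
\begin{equation}\label{eq:Y}
\nu_1^2=\frac{\sinh^2r}{\cosh^2r+\delta^2},\qquad
\nu_2^2=\frac{\cosh^2r}{\cosh^2r+\delta^2}.
\end{equation}
Their existence is checked in Example \ref{E.pair}.

\begin{thm}\label{T.main}
Let $\Sigma$ be a simply connected Riemannian surface, and let $X_1,X_2:\Sigma\to\M\times\R$ be minimal isometric immersions.
\begin{enumerate}
\item If $\M=\sd$, then $X_1$ and $X_2$ are associate.
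\item If $\M=\hd$ and $X_1,X_2$ are not associate, then either $K\equiv-1$, or there are $\delta>0$ and a local isometry $\iota:\Sigma\to(\R^2,ds_\delta^2)$ such that, up to order, $X_1$ is associate to $Y_1\circ\iota$ and $X_2$ is associate to $Y_2\circ\iota$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $X_1$ and $X_2$ are not associate. If $K$ is constant, Proposition \ref{P.const} shows that $K$ determines $\nu^2$ unless $K=c=-1$, and we are done.

So let $K$ be non-constant. By Proposition \ref{P.ratio}, $\eta_1/\eta_2$ is a constant, and its modulus is not $1$. Up to order, we can choose a local conformal coordinate in which $P_1=1+\delta^2$ and $P_2=\delta^2$, for some $\delta>0$. Since $\nu_1\not\equiv0$, we may assume that $\rho>P_1$ on its domain. The first equation in (\ref{eq:daniel}) becomes
\[
(c-K)\rho=\frac{P_j|\rho_z|^2}{\rho^2(\rho-P_j)}+cP_j,\qquad j=1,2 .
\]
Subtracting, we get
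\[
|\rho_z|^2=-cG(\rho),\qquad G(\rho)=\rho(\rho-P_1)(\rho-P_2)>0 .
\]
Hence $c=-1$, which proves (1). Substituting back gives
\begin{equation}\label{eq:K}
K+1=P_1P_2/\rho^2=(1-\nu_1^2)(1-\nu_2^2).
\end{equation}
It follows that $\rho_{z\bz}=G/\rho-K\rho^2/2=G'(\rho)/2$. Therefore $\xi=\int d\rho/(2\sqrt G)$ is harmonic, and its Euclidean gradient has length one. So $\xi$ is affine, and after a rigid change of coordinate $z=\xi+iv$.

Define $r>0$ by $\rho=\cosh^2r+\delta^2$. Then $dr=\sqrt\rho\,d\xi$, so the metric is (\ref{eq:delta}), and $\nu_j^2=1-P_j/\rho$ is given by (\ref{eq:Y}). A germ of local isometry from a simply connected analytic manifold to a complete analytic manifold of the same dimension extends globally \cite[Ch.~VI, \S6]{KN}. So $(r,v)$ extends to a local isometry $\iota$ on $\Sigma$. By analyticity, $X_j$ and $Y_j\circ\iota$ have the same $\nu^2$ everywhere, and thus they are associate.
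\end{proof}

\begin{cor}\label{C.number}
A simply connected Riemannian surface has at most one associate family of minimal isometric immersions into $\sd\times\R$. In $\hd\times\R$ it has infinitely many if $K\equiv-1$, exactly two if it admits a local isometry into some $(\R^2,ds^2_\delta)$ with $\delta>0$, and at most one otherwise.
\end{cor}

\begin{proof}
Let $K$ be non-constant and let $X_1$ be given. By (\ref{eq:K}), all immersions not associate to $X_1$ have the same $\nu^2$. So there are at most two families. The rest follows from Theorem \ref{T.main} and from Examples \ref{E.pair} and \ref{E.hyp} below.
\end{proof}

The next result uses a flux argument which is standard in $\R^3$, see \cite{CMW}. The {\em vertical flux} of an oriented minimal surface along a closed curve is the period of $\eta$ divided by $i$. It is real, since $\operatorname{Re}\eta=dF$.

\begin{cor}\label{C.rigid}
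Let $X:\Sigma\to\M\times\R$ be a minimal immersion of an oriented surface, with nonzero vertical flux along some closed curve. If $\M=\hd$, assume also that $K<-1$ at some point. Then every minimal immersion $X^*:\Sigma\to\M\times\R$ with the same induced metric differs from $X$ by an ambient isometry.

The same conclusion holds for every proper minimal immersion $X$ into $\sd\times\R$.
\end{cor}

\begin{proof}
By (\ref{eq:K}), all the exceptional metrics in Theorem \ref{T.main} have $K\ge-1$. Applying the theorem on the universal cover, we get $\eta^*=\exp(i\theta)\eta$. Both forms have imaginary periods, and one period of $\eta$ is nonzero. So $\eta^*=\pm\eta$, and Proposition \ref{P.known} applies.

Now let $X$ be a proper immersion into $\sd\times\R$. After passing to a double cover, we may assume that $\Sigma$ is oriented. If $F$ is constant, then $\eta=0$, hence $\eta^*=0$ by the theorem, and we conclude as before. Otherwise, a component of a regular level set of $F$ is a closed curve, by properness. The normal derivative of $F$ has constant sign along it, so the flux is nonzero.
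\end{proof}

\section{Examples}

\begin{exa}\label{E.pair}
Non-associate pairs of non-constant curvature were found by Sa Earp \cite{SE} among the hyperbolic screw motion surfaces, see also \cite[Example 5.5]{D2}. We describe them here in terms of $\eta$ and $\om$.

On $(\R^2,ds^2_\delta)$ put $\rho=\cosh^2r+\delta^2$ and $dz=dr/\sqrt\rho+i\,dv$, so that $ds_\delta^2=\rho|dz|^2$. Set
\[
\eta_1=\sqrt{1+\delta^2}\,dz,\quad \sinh\om_1=\frac{\sinh r}{\sqrt{1+\delta^2}},\qquad
\eta_2=\delta\,dz,\quad \sinh\om_2=\frac{\cosh r}{\delta}.
\]
Then $P_j\cosh^2\om_j=\rho$ for both indices. For $c=-1$ and functions of $r$, the sinh-Gordon equation reads $(\sqrt\rho\,\om_r)_r=\sqrt\rho\,\tanh\om$. Both sides equal $\sinh r$ for $\om_1$, and $\cosh r$ for $\om_2$. By Proposition \ref{P.known} we obtain complete minimal immersions $Y_1,Y_2$ into $\hd\times\R$ satisfying (\ref{eq:Y}). They are not associate, since $\nu_1^2\neq\nu_2^2$. So every $\delta>0$ occurs in Theorem \ref{T.main}.
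\end{exa}

\begin{exa}\label{E.hyp}
For $\delta=0$, the metric (\ref{eq:delta}) is the hyperbolic metric, and $r$ is the signed distance to a geodesic. The immersion $Y_1$ still exists, with $\nu=\tanh r$. It is associate to the parabolic generalized catenoid of \cite{D1,D2}, and to the surface of curvature $-1$ discussed in \cite{HST}. The role of $Y_2$ is played by a horizontal slice. As observed in \cite{D2}, the geodesic is arbitrary, and different geodesics give different functions $\nu^2$. Composing with a developing map, we see that every simply connected surface of curvature $-1$ has infinitely many associate families in $\hd\times\R$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{CMW} H. I. Choi, W. H. Meeks III and B. White. {\em A rigidity theorem for properly embedded minimal surfaces in $\R^3$}; J. Differential Geom. {\bf 32}, 65--76, 1990.

\bibitem{D1} B. Daniel. {\em Isometric immersions into $\mathbb S^n\times\R$ and $\mathbb H^n\times\R$ and applications to minimal surfaces}; Trans. Amer. Math. Soc. {\bf 361}, 6255--6282, 2009.

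\bibitem{D2} B. Daniel. {\em Minimal isometric immersions into $\sd\times\R$ and $\hd\times\R$}; Indiana Univ. Math. J. {\bf 64}, 1425--1445, 2015. arXiv:1306.5952.

\bibitem{DDV} B. Daniel, I. Domingos and F. Vit\'orio. {\em Constant mean curvature isometric immersions into $\sd\times\R$ and $\hd\times\R$ and related results}; Ann. Inst. Fourier {\bf 73}, 203--249, 2023.

\bibitem{GMM} J. A. G\'alvez, A. Mart\'{\i}nez and P. Mira. {\em The Bonnet problem for surfaces in homogeneous $3$-manifolds}; Comm. Anal. Geom. {\bf 16}, 907--935, 2008.

\bibitem{SGA} A. Grothendieck. {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}; Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HST} L. Hauswirth, R. Sa Earp and E. Toubiana. {\em Associate and conjugate minimal immersions in $\M\times\R$}; Tohoku Math. J. {\bf 60}, 267--286, 2008. arXiv:math/0512112.

\bibitem{KN} S. Kobayashi and K. Nomizu. {\em Foundations of differential geometry, Vol. I}; Interscience, 1963.

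\bibitem{Ro} M. Rosenlicht. {\em Toroidal algebraic groups}; Proc. Amer. Math. Soc. {\bf 12}, 984--988, 1961.

\bibitem{SE} R. Sa Earp. {\em Parabolic and hyperbolic screw motion surfaces in $\hd\times\R$}; J. Aust. Math. Soc. {\bf 85}, 113--143, 2008.

\bibitem{ST} R. Sa Earp and E. Toubiana. {\em Screw motion surfaces in $\hd\times\R$ and $\sd\times\R$}; Illinois J. Math. {\bf 49}, 1323--1362, 2005.

\bibitem{Sa} J. S. Santiago. {\em Uniqueness of the Bonnet problem in Thurston geometries}; arXiv:2512.01602, 2025.

\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale. {\em The Painlev\'e property for partial differential equations}; J. Math. Phys. {\bf 24}, 522--526, 1983.

\end{thebibliography}

\end{document}
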